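# A short proof that generalized Dowling posets are EL-shellable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paolini proved that the generalized Dowling posets of Bibby and Gadish, with a top element adjoined, are EL-shellable, and he determined their homotopy type. We give a short proof of both results from the definitions. Every cover relation is a substitution $j\to v$. We label it $-j$ if $v$ is a chosen base point and $+j$ otherwise, and we label the covers into the top element $0$. Increasing chains are then found by sorting, and falling chains are counted by independent choices. In a separate section we extend Paolini's shellability theorem for the subposets that come from invariant subarrangements.

## 1. Introduction

Let $n\ge1$, and let $G$ be a finite group with identity $e$ acting on a finite, possibly empty, set $S$. An element of the Bibby–Gadish poset $D=D_n(G,S)$ [BG] consists of:

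- disjoint nonempty *blocks* $B\subseteq[n]$, each with a coloring $b\colon B\to G$ defined up to $b\sim bg$ for $g\in G$;
- a function $z\colon Z\to S$, where $Z$ is the set of indices in no block.

The order is generated by two kinds of covers. A *merge* replaces two blocks $(A,a)$ and $(B,b)$ by $(A\cup B,\,a\cup bg)$ for some $g\in G$. A *coloring* moves a block $(B,b)$ into $Z$ and sets $z(i)=b(i)s$ on $B$, for some $s\in S$. The minimum $\hat0$ has $n$ singleton blocks. Let $\hat D$ be $D$ with a new top element $\hat1$. Put $\epsilon=0$ if $S\ne\varnothing$ and $\epsilon=1$ if $S=\varnothing$.

**Theorem 1** (Paolini [P, Theorems A and B]).

(a) *The poset $\hat D$ is EL-shellable.*

(b) *The order complex of $D\setminus\{\hat0\}$ is homotopy equivalent to a wedge of*
$$\prod_{i=\epsilon}^{n-1}\bigl(|S|-1+i|G|\bigr)=(-1)^\epsilon\prod_{i=0}^{n-1}\bigl(|S|-1+i|G|\bigr)$$
*spheres of dimension $n-1-\epsilon$.*

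A wedge of no spheres is a point, and the empty complex is the $(-1)$-sphere.

### Previous work

For $|S|=1$, the poset $D$ is Dowling's geometric lattice [D], and geometric lattices are EL-shellable [B]. In general the closed intervals of $D$ are geometric lattices [BG], and $D$ is supersolvable in the sense of Bibby and Delucchi [BD, Proposition 2.6.1]. The difficulty is to find one labeling that also works on the intervals $[x,\hat1]$. Ziegler [Z] did this for geometric semilattices, but $D$ need not be a semilattice.

Delucchi, Girard and Paolini [DGP] treated the case where $G=\mathbb Z_2$ acts trivially. Bibby and Gadish conjectured shellability in general, and Paolini [P] proved it. His is the only proof of the general case that I know.

That proof uses four kinds of labels, which depend on total orders of $S$ and $G\setminus\{e\}$. It needs a lemma on "non-coherent" chains, an analysis of four types of interval, and the Björner–Wachs theorem on products of labelings. The spheres are counted either by a bijection with "blooming trees" or from the characteristic polynomial computed in [BG].

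### What is new

Sections 2 and 3 prove Theorem 1 with a new labeling by the integers $-n,\dots,n$. It treats merges and colorings alike, and a single argument handles all intervals of $D$. No structure theory of intervals, product theorem or tree enumeration is needed. Part (a) uses no cited result. Part (b) uses only the standard fact (F) below.

Section 4, which is not needed for Theorem 1, proves a stronger form of [P, Theorem C].

Three ingredients have precedents. Labeling a merge by the larger of the two block minima is the classical labeling of the partition lattice [B, Example 2.9]. Placing the label of the top covers between a low and a high class of labels is done in [DGP] and [P]; compare also [Z]. Our encoding by equivariant maps is related to the description of Dowling lattices through wreath product monoids in [MRS].

### Conventions

A *chain from $x$ to $y$* always means a saturated chain. Given integer labels on the covers of a bounded poset, a chain is *increasing* if its labels strictly increase, and *falling* if they weakly decrease. The labeling is an *EL-labeling* if for all $x<y$ there is a unique increasing chain from $x$ to $y$, and it lexicographically precedes all other chains from $x$ to $y$. A poset with such a labeling is *EL-shellable*.

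It suffices to check the following for all $x<y$.

> **(E)** There is exactly one increasing chain from $x$ to $y$, and its first label is smaller than the label of every other cover $x\lessdot x'\le y$.

Indeed, if another chain first leaves the increasing one at $u$, then (E) for $[u,y]$ shows that it is lexicographically larger.

For the homotopy type we use [BW, Theorem 5.9]:

> **(F)** If a bounded poset has an EL-labeling, then the order complex of its proper part is homotopy equivalent to a wedge of spheres, with one $(\ell-2)$-sphere for each falling chain of length $\ell$ from $\hat0$ to $\hat1$.

## 2. Covers are substitutions

Consider the $G$-sets
$$X=S\sqcup(G\times[n]),\qquad X_{<j}=S\sqcup(G\times[j-1]),$$
where $G$ acts on pairs by left multiplication in the first coordinate. We write $j$ for $(e,j)$, so that $gj=(g,j)$.

All our maps $X\to X$ are equivariant and fix $S$ pointwise. Such a map is specified by its values on $[n]$. The *substitution* $[j\to v]$ sends $j$ to $v$ and fixes the other indices.

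The *leaders* of $x\in D$ are the minima of its blocks. Let $L(x)$ be the set of leaders, and put $F(x)=S\sqcup(G\times L(x))$. Associate with $x$ the map
$$x(i)=\begin{cases}z(i)&\text{if } i\in Z,\\ b(i)b(m)^{-1}m&\text{if $i$ lies in the block $(B,b)$ with leader $m$.}\end{cases}$$
This map does not depend on the representatives $b$, and it determines the element $x$, so we identify the two. From the definition:

**(1)** *The map $x$ has image $F(x)$ and fixes it pointwise. If $j\notin L(x)$, then $x(j)\in X_{<j}$.*

Normalize each block coloring to be $e$ at its leader. Merging blocks with leaders $i<j$ then composes $x$ with $[j\to gi]$ for some $g\in G$. Coloring the block with leader $j$ composes $x$ with $[j\to s]$ for some $s\in S$. All $g$ and $s$ occur. Hence:

**(2)** *The elements covering $x$ in $D$ are the maps $[j\to v]\circ x$ with $j\in L(x)$ and $v\in F(x)\cap X_{<j}$.*

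We call such a cover the *step* $j\to v$. It *eliminates* the leader $j$ and keeps all other leaders. The cover determines both $j$ and its new value $v$.

If $x\le y$, then $L(y)\subseteq L(x)$, and the steps of any chain from $x$ to $y$ eliminate the elements of $L(x)\setminus L(y)$, once each. Also $y=f\circ x$ for some map $f$, and $x\circ x=x$, so
$$y\circ x=y .$$

**Lemma 2.** *Let $x\le y$ in $D$. The substitutions $[j\to y(j)]$ for $j\in L(x)\setminus L(y)$, performed in any order, are the steps of a chain from $x$ to $y$.*

*Proof.* The elements of $L(y)$ remain leaders throughout, and $y(j)\in F(y)\cap X_{<j}$ by (1). So each substitution is a step, by (2). Each of them fixes $F(y)$ pointwise, so their composite $f$ satisfies $f(j)=y(j)$ for every $j\in L(x)$. Thus $f$ agrees with $y$ on $F(x)$, and the chain ends at $f\circ x=y\circ x=y$. ∎

## 3. Proof of Theorem 1

Choose a base point $\ast\in S$. If $S=\varnothing$, take $\ast=1\in X$ instead; in that case $1$ is always a leader. In both cases no step moves $\ast$, and $j\to\ast$ is a step for every leader $j>\epsilon$. Define
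$$\boxed{\;\lambda(j\to v)=\begin{cases}-j&\text{if } v=\ast,\\ +j&\text{if } v\ne\ast,\end{cases}\qquad\qquad \lambda(x\lessdot\hat1)=0.\;}$$
We check (E).

**Intervals $[x,y]$ with $y\in D$.** Call a step $j\to v$ *direct* if $v=y(j)$.

Suppose that a chain from $x$ to $y$ contains a step $j\to v$ that is not direct. Just after this step the value of $j$ is $v$, while at the end it is $y(j)\neq v$. So a later step moves $v$. Therefore $v\neq\ast$, and $v=gi$ for some leader $i<j$ that is eliminated later. Our step has label $+j$, whereas any step eliminating $i$ has label $\pm i<j$. This has two consequences.

- The chain is not increasing.
- If our step is the first one, its label exceeds that of the direct step $i\to y(i)$, which is also a possible first step by Lemma 2.

So increasing chains use only direct steps, and only a direct step can have the least label among first steps. The direct steps have distinct labels, and by Lemma 2 they can be performed in any order. Sorting them by label gives the unique increasing chain, and (E) holds.

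**Intervals $[x,\hat1]$.** Let $J$ be the set of leaders $j>\epsilon$ of $x$. Since $j\to\ast$ is available as long as such a leader remains, every chain from $x$ to $\hat1$ eliminates exactly $J$ and then ends with label $0$. It is increasing exactly when its steps are $j\to\ast$ for $j\in J$, in decreasing order of $j$. If $J\ne\varnothing$, its first label $-\max J$ is smaller than that of any other step from $x$. If $J=\varnothing$, then $x\lessdot\hat1$. So (E) holds, which proves (a).

**Falling chains.** A chain from $\hat0$ to $\hat1$ eliminates $1+\epsilon,\dots,n$ in some order and ends with label $0$. It is therefore falling exactly when its labels are
$$n,\ n-1,\ \dots,\ 1+\epsilon,\ 0 .$$
When such a chain eliminates $j$, all smaller indices are still leaders. So its step $j\to v$ can use any $v\in X_{<j}\setminus\{\ast\}$. This gives $|S|-1+(j-1)|G|$ choices, whatever the earlier choices were. Multiplying over $j=1+\epsilon,\dots,n$ gives the number in (b). These chains have length $n+1-\epsilon$, so (F) proves (b). ∎

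## 4. A supplement: invariant subarrangements

Let $T\subseteq S$ be $G$-invariant. The subposet $P=P_n(G,S,T)$ of [BG] consists of those $x\in D$ such that no orbit in $S\setminus T$ contains $x(i)$ for exactly one $i\in[n]$. Paolini [P, Theorem C] proved that $\hat P=P\cup\{\hat1\}$ is EL-shellable if $G$ fixes every point of $S\setminus T$. A weaker hypothesis suffices.

**Theorem 3.** *Let $n\ge2$. If $T\ne\varnothing$, or if $G$ fixes some point of $S$, then $\hat P$ is EL-shellable, and $P\setminus\{\hat0\}$ is homotopy equivalent to a wedge of $(n-1)$-spheres.*

If $n=1$ or $S=\varnothing$, then $P=D_n(G,T)$. So Theorems 1 and 3 together contain Paolini's Theorem C. Theorem 3 also covers $\mathbb Z_2$ acting on $\{+,-,0\}$ by changing signs, with $T=\varnothing$. For that example, shellability was checked by computer in [P] when $n=3$. The non-shellable examples in [P, Section 5] show that the hypothesis cannot simply be dropped.

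For the proof, choose $\ast\in S$ that lies in $T$ or is fixed by $G$. We need two observations.

**(3)** *If $x\le y$ in $D$, then a step $j\to v$ from $x$ stays $\le y$ if and only if $y(v)=y(j)$.*

Let the step end at $x'$. If $x'\le y$, then $y(j)=y(x'(j))=y(v)$. Conversely, suppose that $y(v)=y(j)$. Then $y\circ x'=y$. Also $y(j)\in X_{<j}$, so $L(y)\subseteq L(x')$. These are the only two properties used in the proof of Lemma 2, which therefore gives a chain from $x'$ to $y$.

**(4)** *A step $j\to v$ from $x\in P$ can leave $P$ only if $\{j\}$ is a block of $x$, $v\in S\setminus T$, and $x$ sends no index into the orbit $Gv$.*

This is immediate from the definition of $P$.

### 4.1. A preliminary labeling

We adapt the minimal labeling of geometric lattices [B]. An *equation* is a pair $(j,v)$ with $j\in[n]$ and $v\in X_{<j}$. It *holds at* $x$ if $x(j)=x(v)$, and then it also holds at every $y\ge x$.

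Number the equations $1,2,3,\dots$, beginning with $(2,1),(3,1),\dots,(n,1)$ and ending with all those that have $v\in S$. For $x<y$, let $\mu(x,y)$ be the number of the first equation that holds at $y$ but not at $x$. Such equations exist: take $(j,y(j))$ with $j\in L(x)\setminus L(y)$.

**Lemma 4.** *Let $x<y$ in $P$, and let $(j,v)$ be equation number $\mu(x,y)$. Exactly one step $x\lessdot x'$ of $D$ with $x'\le y$ makes $(j,v)$ hold. It eliminates a leader $k\le j$, and $x'\in P$.*

*Proof.* The points $x(j)$ and $x(v)$ are distinct and have the same image under $y$, so they are not both in $S$. In some order they are $gk$ and $p$, where $k\le j$ is a leader of $x$, and either $p\in X_{<k}$ or $p=hk$ with $h\ne g$. A step identifying them must eliminate $k$, because other steps fix $Gk$ pointwise and map $X_{<k}$ into itself.

If $p\in X_{<k}$, the only such step is $k\to g^{-1}p$, and it stays $\le y$ by (3).

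If $p=hk$, a step $k\to q$ identifies the two points exactly when $gq=hq$. Since $G$ acts freely outside $S$, this forces $q\in S$, and then (3) forces $q=y(k)$. Conversely, $gy(k)=hy(k)$, so $y(k)\in S$ and the step $k\to y(k)$ works.

Now suppose that $x'\notin P$. By (4), the step is $k\to s$, where $\{k\}$ is a block of $x$, $s\in S\setminus T$, and $k$ is the only index that $x'$ sends into $Gs$. Then $(k,s)$ is the only equation that holds at $x'$ but not at $x$, so $(j,v)=(k,s)$. Since $y\in P$, some $i\ne k$ has $y(i)\in Gs$. So an equation of the form $(i,g'k)$ or $(k,g'i)$ holds at $y$. It fails at $x$ because $\{k\}$ is a block, and it precedes $(k,s)$. This contradicts the choice of $(j,v)$. ∎

In particular, the covers of $P$ are steps. Label them by $\mu$. On any chain from $x$ to $y$ all labels are at least $\mu(x,y)$, with equality exactly once. An increasing chain must therefore begin with the step of Lemma 4, and repeatedly taking that step gives an increasing chain. Hence $\mu$ satisfies (E) on $P$.

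### 4.2. Introducing signs

Call a step from $u$ *special* if it is $j\to u(1)$ with $j\ge2$, or if it is $1\to\ast$. Define a labeling $\nu$ of $P$ by giving a special step that eliminates $j$ the label $-j$, and keeping $\mu$ on all other steps.

We check (E) for $x<y$ in $P$. Let $K$ consist of all $j\ge2$ with $y(j)=y(1)$, together with $1$ if $y(1)=\ast$. Then $K\cap L(y)=\varnothing$. By (3), a special step from an element $\le y$ stays $\le y$ exactly when it eliminates an element of $K$.

*Claim. A $\mu$-increasing chain ending at $y$ eliminates elements of $K$ only by special steps.*

If $1\in K$, a step eliminating $1$ has its target in $S$, so that target is $y(1)=\ast$. Now let the chain eliminate $j\in K$, $j\ge2$, by a step from $u$. The equation $(j,1)$ holds at $y$ but not at $u$. So equation number $\mu(u,y)$ is $(i,1)$ for some $i\le j$, and Lemma 4 gives $j\le i$. The step therefore makes $(j,1)$ hold, which means that it is $j\to u(1)$. This proves the claim.

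A $\nu$-increasing chain consists of special steps followed by a $\mu$-increasing chain with no special steps. By the claim there is only one candidate: eliminate $K\cap L(x)$ by special steps in decreasing order, reaching some $w$, and then follow the $\mu$-increasing chain from $w$ to $y$.

These special steps stay in $P$. By (4), only a final step $1\to\ast$ with $\ast\notin T$ needs checking. In that case $G$ fixes $\ast$, we have $y(1)=\ast$, and no leader $k$ of $w$ has $y(k)=\ast$. So $\ast$ is the only point of $F(w)$ that $y$ sends to $\ast$. Since $y=y\circ w$, the maps $w$ and $y$ send the same indices to $\ast$. As $y\in P$ and the step affects no other orbit of $S$, we get $w\in P$.

The second part of the candidate eliminates no element of $K$, so it has no special step. The candidate is therefore $\nu$-increasing. If $K\cap L(x)\neq\varnothing$, its first label $-\max(K\cap L(x))$ is smaller than that of any other first step. Otherwise $\nu=\mu$ on $[x,y]$. Thus $\nu$ satisfies (E) on $P$.

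### 4.3. Adding the top element

One adjustment remains. Suppose that $x\in P$ has $L(x)=\{1\}$ and that the step $1\to\ast$ leaves $P$. By (4), $\{1\}$ is the only block, so $x(2)\in S$. The step $1\to x(2)$ stays in $P$, so it is not special. It makes $(2,1)$ hold, so its label is $1$. For each such $x$, change this label to $-1$.

This step ends at a maximal element of $P$. Every step into $x$ has label $\le-2$ or $\ge2$, because $1$ is a leader of $x$ and $(2,1)$ fails at $x$. So the change does not affect which chains of $P$ are increasing. Moreover, the only interval of $P$ in which this is a first step has length one. Hence (E) still holds on $P$.

Now every $x\in P$ with $L(x)\ne\varnothing$ has exactly one step in $P$ labeled $-\max L(x)$, and all its other steps have larger labels. In particular, the maximal elements of $P$ have no leaders.

Label the covers into $\hat1$ by $0$. As in Section 3, a chain from $x$ to $\hat1$ is increasing exactly when it eliminates all of $L(x)$ in decreasing order with negative labels. There is exactly one such chain, and (E) holds for $[x,\hat1]$. So $\hat P$ is EL-shellable. All its maximal chains have length $n+1$, and (F) completes the proof of Theorem 3. ∎
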